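\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
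\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfk}{\mathbf{k}}

\title[GIT-thresholds on Hermitian symmetric spaces]{Effective GIT-thresholds for hypersurfaces in Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an irreducible Hermitian symmetric space of compact type, of dimension $n$ and Fano index $r$, for instance a Grassmannian. We prove that GIT-stability of a degree $d$ hypersurface $Y\subset M$ is equivalent to K-stability of $(M,cY)$ whenever $0<c<\frac{r}{d(n^2+n+1)}$, and we prove a similar statement for products. For quadrics we determine the exact threshold, which shows that the general bound is asymptotically optimal. Both results come from a gap theorem: a klt Fano degeneration of $M$ other than $M$ itself has stability threshold at most $1-\frac{1}{n^2+n+1}$.
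\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

The ground field is $\bC$.

\section{Introduction}

Let $M$ be a K-polystable Fano variety and $Y\subset M$ a hypersurface proportional to $-K_M$. For all small enough $c>0$, K-stability of the pair $(M,cY)$ is the same condition as GIT-stability of $Y$ under the automorphism group of $M$ (see \cite{GMS21, ADL19} for $\bP^n$ and \cite{Zhou21} in general). The general proof relies on boundedness and does not say how small $c$ has to be. The problem is therefore to estimate the GIT-threshold, that is, the supremum of the numbers below which the two conditions agree. We give an explicit estimate for all Hermitian symmetric spaces of compact type. These are the products of Grassmannians, quadrics, Lagrangian Grassmannians, spinor varieties, the Cayley plane and the Freudenthal variety. GIT-stability always refers to the action of $G:=\Aut^0(M)$ on the linear system $|Y|$.

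\begin{theorem}\label{thm: main}
Let $M$ be a Hermitian symmetric space of compact type of dimension $n\geq 2$, and $Y$ a nonzero effective divisor on $M$. Let $c>0$ be a rational number such that $-K_M-cY$ is ample and
\begin{equation}\label{eq: range}
\frac{cY\cdot(-K_M-cY)^{n-1}}{(-K_M-cY)^n}<\frac{1}{n(n+1)}.
\end{equation}
Then $(M,cY)$ is a K-(semi/poly)stable log Fano pair exactly when $Y$ is GIT-(semi/poly)stable. Moreover, every K-semistable degeneration of pairs $(M,cY')$ with $Y'\in |Y|$ has underlying variety $M$.
\end{theorem}

If $M$ is irreducible of index $r$ and $Y$ has degree $d$, the hypothesis on $c$ reads
$$0<c<\frac{r}{d(n^2+n+1)}.$$
For example, on ${\rm Gr}(k,N)$ one has $r=N$ and $n=k(N-k)$. The next result, in which $r=n$, shows that $n^2+n+1$ cannot be replaced by any number smaller than $n^2$.

\begin{theorem}\label{thm: quadric}
Let $M$ be a smooth quadric of dimension $n\geq 3$ and let $d\geq 1$. For hypersurfaces of degree $d$, the conclusions of Theorem \ref{thm: main} hold for all rational $c\in(0,\frac{1}{nd})$. For $c>\frac{1}{nd}$, GIT-semistability does not imply K-semistability.
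\end{theorem}

The earlier explicit results closest to ours concern projective spaces and the quadric surface. Ascher, DeVleming and Liu treated plane curves in \cite{ADL19}, and obtained the range $c<\frac{1}{2d}$ for $(d,d)$-curves on $\bP^1\times\bP^1$ with $d\geq3$ in \cite[Theorem 1.4]{ADL23}. Gao and Zhou \cite{GZ26} found the exact threshold on $\bP^n$ for $n\geq 3$ and $d\geq n+1$. In those cases their ranges are larger than \eqref{eq: range}. We are not aware of an earlier explicit range valid for all Grassmannians.

Theorem \ref{thm: main} is deduced from a statement about degenerations of $M$. We write $\mA_X$ for the Atiyah sheaf of the polarization, which is an extension of $T_X$ by $\mO_X$.

\begin{theorem}\label{thm: degeneration}
Let $M$ be as in Theorem \ref{thm: main}, and let $(X,L)$ be a normal polarized degeneration of $M$ with $X\not\cong M$.
\begin{enumerate}
\item The slopes with respect to $L$ satisfy $\mu_{\max}(\mA_X)\geq \mu_{\min}(T_X)$.
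\item The tangent sheaf $T_X$ is not slope stable with respect to $L$.
\item If $X$ is a $\bQ$-Gorenstein klt Fano degeneration, then $\delta(X)\leq 1-\frac{1}{n^2+n+1}$.
\end{enumerate}
\end{theorem}

For irreducible $M$, Hwang and Mok \cite{HM98} proved that such an $X$ is singular. For $M=\bP^n$ and $X$ klt, H\"oring and Peternell \cite{HP24} proved that $T_X$ is not even semistable. Statement (2) does not hold for all rational homogeneous spaces (see Remark \ref{rem: PP}).

Here is an outline of the argument. The Casimir element of $\kg=H^0(M,T_M)$ defines a section of $\mA_M\boxtimes\mA_M$ on $M\times M$. Since $M$ is Hermitian symmetric, its expansion along the diagonal is given, up to first order, by tensors that exist on every polarized manifold (Section \ref{sec: casimir}). In a degeneration this section acquires a pole of some order $m\geq 0$ along $X\times X$. If $m=0$, then $\kg$ stays semisimple in the limit and $X\cong M$ (Section \ref{sec: no pole}). If $m>0$, the leading coefficient of the pole vanishes to order $j\geq 2$ along the diagonal, and so it gives a nonzero map $\Sym^jT_X\to\mA_X\otimes\mA_X$ (Section \ref{sec: pole}). We rule out such a map by the slope semistability of the canonical extension of a K-semistable pair. The technique of excluding degenerations by this semistability is used for $\bP^n$ in \cite[Section 7]{GZ26}, where it is applied to a foliation. The comparison with GIT is made in Section \ref{sec: GIT}, and quadrics are treated in Section \ref{sec: optimal}.

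The symbols $M$, $G$, $\kg$ and $n$ keep the above meaning in all later sections.

\section{Preliminaries}

A log Fano pair $(V,\Delta)$ consists of a normal projective variety and an effective $\bQ$-divisor such that $(V,\Delta)$ is klt and $-K_V-\Delta$ is ample. An open subset is called big if its complement has codimension at least two.

\subsection{K-stability}

For an ample class $L$ on $V$ and a prime divisor $E$ over $V$, put
$$S_L(E):=\frac{1}{\vol(L)}\int_0^\infty \vol(L-uE)\,{\rm d}u.$$
The stability threshold of a log Fano pair is
$$\delta(V,\Delta):=\inf_E\frac{A_{V,\Delta}(E)}{S_{-K_V-\Delta}(E)},$$
where $A_{V,\Delta}$ is the log discrepancy. The pair is K-semistable if and only if $\delta(V,\Delta)\geq 1$. For this criterion, and for test configurations and Futaki invariants, see \cite{BJ20, Xu25}. We use the following results.

\begin{theorem}\label{thm: K facts}
Let $(V,\Delta)$ be a log Fano pair and $\delta:=\delta(V,\Delta)$.
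\begin{enumerate}
\item {\rm (\cite{BLZ22, LXZ22})} If $\delta<1$, there is a special test configuration with negative Futaki invariant whose central fiber has stability threshold $\delta$.
\item {\rm (\cite{LXZ22})} If $\delta<1$, then $\delta$ is rational, and there is an effective $\bQ$-divisor $D\sim_\bQ -K_V-\Delta$ such that $(V,\Delta+(1-\delta)D)$ is a K-semistable log Fano pair.
\item {\rm (\cite{LWX21})} If $\delta\geq 1$, there is a special test configuration with K-polystable central fiber.
\item {\rm (\cite{Zhuang20})} A product of K-semistable log Fano pairs is K-semistable.
\end{enumerate}
\end{theorem}

\subsection{The Atiyah sheaf and its slopes}

Let $V$ be a normal projective variety of dimension $n$ and $L$ an ample $\bQ$-line bundle. For a torsion free sheaf $\mE$ we use the normalization
$$\deg\mE:=\frac{n\, c_1(\mE)\cdot L^{n-1}}{L^n},\qquad \mu(\mE):=\frac{\deg \mE}{\rank\mE}.$$
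The largest slope of a nonzero subsheaf is denoted by $\mu_{\max}$, and the smallest slope of a nonzero torsion free quotient by $\mu_{\min}$. These numbers depend only on the restriction to a big open subset. In characteristic zero, both are additive under tensor products modulo torsion, as one sees by restricting to a general complete intersection curve \cite{Flenner84}.

Choose a positive multiple of $L$ which is a line bundle. Its differential operators of order at most one form a vector bundle $\mA_V$ on the regular locus of $V$, and taking symbols gives an exact sequence
$$0\to\mO_V\to\mA_V\to T_V\to 0.$$
Up to isomorphism, $\mA_V$ is independent of the multiple. We use the same letter for its reflexive extension to $V$, and we write $1$ for the section given by the identity operator. A splitting of the sequence is a connection on the line bundle. Since $\mA_V$ has rank $n+1$, its Harder--Narasimhan filtration gives
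\begin{equation}\label{eq: HN}
\mu_{\max}(\mA_V)+n\,\mu_{\min}(\mA_V)\leq\deg\mA_V=\deg T_V.
\end{equation}
On the regular locus there is a canonical map
\begin{equation}\label{eq: theta}
\theta\colon T_V\to\mA_V\otimes\mA_V,\qquad v\mapsto 1\otimes\tilde v-\tilde v\otimes 1,
\end{equation}
where $\tilde v$ is a local lift of $v$. The result does not depend on the lift. The sheaf $\mA$, the section $1$ and the map $\theta$ are defined in the same way for a smooth morphism with a line bundle, and they commute with base change.

Now let $(V,\Delta)$ be log Fano and $L=-K_V-\Delta$. Take a finite Galois cover $f\colon V'\to V$ with $V'$ normal and $f^*\Delta$ integral. Near the generic point of a component $(x_1=0)$ of $\Delta$ with coefficient $a$, the orbifold tangent sheaf is the subsheaf of $f^*T_V$ generated by $x_1^a\partial_1,\partial_2,\dots,\partial_n$. Its preimage $\mA_{V,\Delta}\subset f^*\mA_V$ is the \emph{canonical extension}. It has rank $n+1$ and first Chern class $f^*L$.

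\begin{theorem}\label{thm: slope ss}
If $(V,\Delta)$ is a K-semistable log Fano pair, then $\mA_{V,\Delta}$ is slope semistable with respect to $f^*L$.
\end{theorem}

This goes back to Tian \cite{Tian92}. See \cite{Li21} for log smooth pairs and \cite{DGP24} for singular varieties without boundary. For the general form stated here we refer to \cite[Section 7.2]{GZ26} and the reference given there for Lemma 7.4. We only need the following consequence. The relation between the canonical extension and the stability threshold is also studied in \cite{HI26}.

\begin{proposition}\label{prop: slopes}
Let $(V,\Delta)$ be a log Fano pair of dimension $n$. Put $L:=-K_V-\Delta$ and $\sigma:=\min\{1,\delta(V,\Delta)\}$. Then
$$\mu_{\min}(\mA_V)\geq\frac{n}{n+1}\,\sigma\qquad\text{and}\qquad \mu_{\min}(T_V)\geq\sigma.$$
\end{proposition}

\begin{proof}
By Theorem \ref{thm: K facts}(2), we can enlarge $\Delta$ so that the pair becomes K-semistable and $L$ becomes $\sigma L$. This divides all slopes by $\sigma$. Hence we may assume that $(V,\Delta)$ is K-semistable and $\sigma=1$.

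Let $\mQ\neq 0$ be a torsion free quotient of $\mA_V$. Over a big open subset, the image of $\mA_{V,\Delta}\to f^*\mQ$ is a subsheaf of full rank. By Theorem \ref{thm: slope ss}, its slope is at least $\mu(\mA_{V,\Delta})=\frac{n}{n+1}$. Thus $\mu(\mQ)\geq \frac{n}{n+1}$.

Next let $\mQ\neq 0$ be a torsion free quotient of $T_V$. The pair $(V\times\bP^N,\Delta\times\bP^N)$ is K-semistable by Theorem \ref{thm: K facts}(4), and the pullback of $\mQ$ is a quotient of $\mA_{V\times\bP^N}$. The degree of this pullback is
$$(n+N)\cdot\frac{\binom{n+N-1}{N}\,c_1(\mQ)\cdot L^{n-1}}{\binom{n+N}{N}\,L^n}=\deg\mQ.$$
The first inequality, applied to the product, gives $\mu(\mQ)\geq\frac{n+N}{n+N+1}$. Now let $N\to\infty$.
\end{proof}

\subsection{Vector fields on $M$}\label{sec: HSS}

We recall some standard facts (see e.g. \cite{Mok89, HM98}). The manifold $M$ is a product of irreducible factors $M_i=G_i/P_i$, where $G_i$ is simple, $P_i$ is a maximal parabolic subgroup, and $G=\prod G_i$. It is K\"ahler--Einstein, hence K-semistable, and $H^1(M,\mO_M)=H^1(M,T_M)=0$.

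Fix a point $o\in M$ and Harish-Chandra coordinates $y_1,\dots,y_n$ centered at $o$. Then
$$\kg=\kg_{-1}\oplus\kg_0\oplus\kg_1,$$
where the coefficients of the vector fields in $\kg_j$ are homogeneous polynomials of degree $j+1$. The space $\kg_{-1}$ has the basis $u_a:=\partial_a=\partial/\partial y_a$. The Euler field $e:=\sum y_a\partial_a$ lies in $\kg_0$, and ${\rm ad}(e)$ acts on $\kg_j$ as multiplication by $j$. The isotropy algebra at $o$ is $\kp=\kg_0\oplus\kg_1$.

\subsection{Degenerations of $M$}\label{sec: setup}

\begin{definition}
Let $\mX\to C$ be a flat projective morphism to a smooth pointed curve $(C,0)$ with $\mX_s\cong M$ for $s\neq 0$, and let $\mL$ be a relatively ample $\bQ$-line bundle. If $X:=\mX_0$ is a normal variety, we call $(X,L):=(X,\mL|_X)$ a \emph{normal polarized degeneration} of $M$.

Suppose moreover that $\mL=-K_{\mX/C}-\Delta_\mX$, where $\Delta_\mX$ is an effective $\bQ$-divisor containing no fiber, and that the central pair $(X,\Delta_X)$ is klt. Then we call $(X,\Delta_X)$ a \emph{log Fano degeneration} of $M$. The case $\Delta_\mX=0$ is that of a $\bQ$-Gorenstein klt Fano degeneration.
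\end{definition}

All degenerations of pairs below are meant in this sense. The central fibers of special test configurations are examples.

Given a normal polarized degeneration, we replace $\mL$ by a relatively very ample multiple. After a finite base change the generic fiber becomes isomorphic to the base change of $M$. After completing at $0$, we may thus assume that the base is $\Spec R$, where
$$R:=\bC[[t]],\qquad F:=\bC((t)),$$
and that $(\mX_F,\mL_F)=(M,H)\times\Spec F$ for a very ample line bundle $H$ on $M$. The central fiber is unchanged, and $\mX$ is normal because its fibers are normal. Let $\mU\subset\mX$ be the locus where $\mX\to\Spec R$ is smooth. It contains $\mX_F$, and its central fiber $U$ is the regular locus of $X$. Let $\mA$ be the relative Atiyah sheaf of $\mL$ on $\mU$.

\section{The Casimir element near the diagonal}\label{sec: casimir}

Let $\mA_M$ be the Atiyah sheaf of $H$. The Lie algebra $H^0(M,\mA_M)$ is a central extension of the semisimple algebra $\kg$ by $\bC$. It therefore splits uniquely:
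$$H^0(M,\mA_M)=\bC\cdot 1\oplus\kg.$$
We write $\hat\xi$ for the operator that corresponds to $\xi\in\kg$. For $\xi\in\kp$, the value of $\hat\xi$ at $o$ has zero symbol, so it equals $\chi(\xi)\cdot 1$ for a scalar $\chi(\xi)$. Here $\chi$ is the character through which $\kp$ acts on the fiber $H_o$.

Let $\kappa_i$ be the Killing form of the $i$-th simple factor of $\kg$, extended by zero to the other factors. The characters of the Lie algebra of $P_i$ form a line, spanned by $\kappa_i(e,\cdot)$. The restriction of $\chi$ to this algebra is nonzero, since $H$ is ample on $M_i$. So there are nonzero constants $b_i$ such that the nondegenerate invariant form $B:=\sum b_i\kappa_i$ satisfies
\begin{equation}\label{eq: chi}
B(e,\xi)=\chi(\xi)\qquad\text{for all }\xi\in\kp.
\end{equation}
Let $\bfc\in\kg\otimes\kg$ be the Casimir element of $B$, and define
$$\bfk:=\bfc-\chi(e)\,1\otimes 1\ \in\ H^0(M,\mA_M)^{\otimes 2}=H^0(M\times M,\mA_M\boxtimes\mA_M).$$
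We identify the normal bundle of the diagonal with the tangent bundle of the second factor.

\begin{lemma}\label{lem: casimir}
The section $\bfk$ vanishes on the diagonal of $M\times M$, and its first derivative normal to the diagonal is the map $\theta$ of \eqref{eq: theta}.
\end{lemma}

\begin{proof}
Both $\bfk$ and $\theta$ are $G$-invariant, and $G$ acts transitively on $M$. So it is enough to expand $\bfk(o,y)$ at $y=0$.

The operators $\hat u_a$ commute, so they define a flat connection on $H$ near $o$. In a flat local frame we write $\hat\xi=\xi+f_\xi$, where $f_\xi$ is a function. Then
$$f_{u_a}=0,\qquad \partial_af_\xi=f_{[u_a,\xi]},\qquad f_\xi(0)=\chi(\xi)\ \text{ for }\xi\in\kp.$$
The form $B$ pairs $\kg_j$ with $\kg_{-j}$. Let $\{u^a\}$ be the basis of $\kg_1$ dual to $\{u_a\}$, and let $\{h_l\}$, $\{h^l\}$ be dual bases of $\kg_0$. Then
$$\bfc=\sum_a\big(\hat u_a\otimes\hat u^a+\hat u^a\otimes\hat u_a\big)+\sum_l\hat h_l\otimes\hat h^l.$$
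By \eqref{eq: chi}, we have $\chi(u^a)=0$ and $\sum_l\chi(h_l)h^l=e$. Evaluating the first factor at $o$ gives
$$\bfc(o,y)=\sum_a\partial_a\otimes\hat u^a(y)+1\otimes\hat e(y).$$
Since $\partial_af_e=f_{u_a}=0$, we get $\hat e=\sum y_a\partial_a+\chi(e)$. The vector field $u^a$ vanishes to second order at $0$. Furthermore $f_{u^a}(0)=0$ and
$$\partial_bf_{u^a}(0)=B(e,[u_b,u^a])=B([e,u_b],u^a)=-B(u_b,u^a).$$
Hence $\hat u^a(y)=-y_a\cdot 1+O(|y|^2)$. Altogether,
$$\bfk(o,y)=\sum_ay_a\,(1\otimes\partial_a-\partial_a\otimes 1)+O(|y|^2),$$
as required.
\end{proof}

Now take a degeneration as in Section \ref{sec: setup}, and put
$$\Lambda:=H^0(\mU,\mA).$$
This is the module of sections of a coherent reflexive sheaf on $\mX$, so it is finite and free over $R$. It is a Lie algebra over $R$, and $\Lambda\otimes_RF=F\cdot 1\oplus\kg_F$.

\begin{definition}
The \emph{pole order} $m$ of the degeneration is the least non-negative integer such that $t^m\bfk\in\Lambda\otimes_R\Lambda$.
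\end{definition}

\section{The first case: $m=0$}\label{sec: no pole}

\begin{theorem}\label{thm: no pole}
If $m=0$, then $X\cong M$.
\end{theorem}

\begin{proof}
The Lie algebra $\Lambda$ acts on the finite free $R$-module
$$W:=H^0(\mU,\mL)=H^0(\mX,\mL).$$
The trace of this action, divided by $\rank W$, is a linear map $\Lambda\to R$ that sends $1$ to $1$. Its extension to $\Lambda\otimes_R F$ vanishes on $\kg_F$. Therefore
$$\Lambda=R\cdot 1\oplus\Lambda',\qquad\text{where }\Lambda':=\Lambda\cap\kg_F.$$
The assumption $m=0$ now says that $\bfc\in\Lambda'\otimes_R\Lambda'$.

Since $\Lambda'$ is closed under the bracket, the Killing form $\kappa=\sum\kappa_i$ takes values in $R$ on $\Lambda'$. We thus have $R$-linear maps
$$\Lambda'\xrightarrow{\ \kappa\ }(\Lambda')^\vee\xrightarrow{\ \bfc\ }\Lambda'.$$
Over $F$, the composite acts on the $i$-th simple factor as the constant $b_i^{-1}$. Its determinant is then a unit of $R$, and so the first map is an isomorphism. By Cartan's criterion, the complex Lie algebra $\kh:=\Lambda'/t\Lambda'$ is semisimple.

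Put $W_0:=W/tW$. Whitehead's lemmas give $H^2(\kh,\kh)=0$ and $H^1(\kh,{\rm End}\,W_0)=0$. Hence every formal deformation of $\kh$, and of its module $W_0$, is trivial. As $R$ is complete, there are compatible isomorphisms
$$\Lambda'\cong\kh\otimes_\bC R,\qquad W\cong W_0\otimes_\bC R.$$
By the Borel--Weil theorem, $W_F=H^0(M,H)\otimes F$ is absolutely irreducible, so $W_0$ is irreducible. Let $M'\subset\bP(W_0^\vee)$ be the highest weight orbit, that is, the variety of lines preserved by some Borel subalgebra of $\kh$.

The line bundle $\mL$ embeds $\mX$ in $\bP(W^\vee)=\bP(W_0^\vee)\times\Spec R$. Its generic fiber is the highest weight orbit of $\kg_F=\kh\otimes F$, which is $M'_F$. A closed subscheme that is flat over $R$ is the closure of its generic fiber. Thus $\mX=M'\times\Spec R$ and $X=M'$. Finally, $M'_F\cong M_F$ implies $M'\cong M$, because $\bC$ is algebraically closed.
\end{proof}

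\section{The second case: $m>0$}\label{sec: pole}

\begin{theorem}\label{thm: pole}
If $m>0$, then for some $j\geq 2$ there is a nonzero map of vector bundles
$$\Sym^jT_U\to(\mA_X\otimes\mA_X)|_U.$$
Consequently, $\mu_{\max}(\mA_X)\geq\mu_{\min}(T_X)$.
\end{theorem}

\begin{proof}
The element $t^m\bfk\in\Lambda\otimes_R\Lambda$ defines a section $s$ of $\mA\boxtimes\mA$ on $\mU\times_R\mU$. Let $s_0$ be its restriction to $U\times U$. Since $U$ is the Cartier divisor $(t=0)$ in $\mU$, the map $\Lambda/t\Lambda\to H^0(U,\mA_X)$ is injective. Hence so is
$$(\Lambda/t\Lambda)^{\otimes 2}\to H^0(U\times U,\mA_X\boxtimes\mA_X).$$
As $m$ is positive and minimal, it follows that $s_0\neq 0$.

We now look at $s$ along the relative diagonal, which is a copy of $\mU$. A section of a vector bundle on $\mU$ is determined by its restriction to the generic fiber. So Lemma \ref{lem: casimir} shows that $s$ vanishes on the relative diagonal, and that its first normal derivative equals
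$$t^m\theta\colon T_{\mU/R}\to\mA\otimes\mA.$$
The map $\theta$ is regular on all of $\mU$, and $m>0$. Hence this derivative is zero on $U$. In other words, $s_0$ vanishes to order at least two along the diagonal of $U\times U$. Its order of vanishing $j$ is finite, because $U\times U$ is integral and $s_0\neq0$. The term of order $j$ is a nonzero section of $\Sym^j\Omega_U\otimes\mA_X\otimes\mA_X$, which is the required map.

Comparing the slope of the image with those of the source and the target gives
$$j\,\mu_{\min}(T_X)\leq 2\,\mu_{\max}(\mA_X).$$
This proves the last assertion when $\mu_{\min}(T_X)\geq 0$. Otherwise it follows from the inclusion $\mO_X\subset\mA_X$.
\end{proof}

The two cases together give the gap theorem for pairs.

\begin{theorem}\label{thm: gap}
Let $(X,\Delta_X)$ be a log Fano degeneration of $M$ with $X\not\cong M$. Put $L:=-K_X-\Delta_X$ and $\epsilon:=\Delta_X\cdot L^{n-1}/L^n$. Then
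$$\min\{1,\delta(X,\Delta_X)\}\leq\frac{n^2+n}{n^2+n+1}\,(1+\epsilon).$$
\end{theorem}

\begin{proof}
Let $\sigma$ be the left hand side. We have $m>0$ by Theorem \ref{thm: no pole}, and $\deg T_X=n(1+\epsilon)$. Proposition \ref{prop: slopes}, Theorem \ref{thm: pole} and \eqref{eq: HN} give
$$\sigma\leq\mu_{\min}(T_X)\leq\mu_{\max}(\mA_X)\leq n(1+\epsilon)-\frac{n^2}{n+1}\,\sigma.$$
Solving for $\sigma$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: degeneration}]
Statement (1) follows from Theorems \ref{thm: no pole} and \ref{thm: pole}. Statement (3) is Theorem \ref{thm: gap} with $\Delta_X=0$.

For (2), note first that $\mu(T_X)>0$. Indeed, $X$ is normal, so $-K_X\cdot L^{n-1}$ can be read off from the Hilbert polynomial, and it equals the corresponding number on $M$. Suppose that $T_X$ is stable, and let $\mF\subset\mA_X$ be the maximal destabilizing subsheaf. By (1),
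$$\mu(\mF)\geq\mu(T_X)>\mu(\mA_X)>0.$$
Thus $\rank\mF\leq n$, and the image $\mF'$ of $\mF$ in $T_X$ is nonzero. As $\mF$ is semistable, $\mu(\mF')\geq\mu(T_X)$. Stability of $T_X$ forces $\mF'$ to have the same rank and degree as $T_X$. So $\mF\to T_X$ is an isomorphism on a big open subset, and there it defines a connection on an ample line bundle. The restriction of this line bundle to a general complete intersection curve then has degree zero, which is absurd.
\end{proof}

\begin{remark}\label{rem: PP}
The variety of lines on a smooth quadric fivefold is rational homogeneous but not Hermitian symmetric. It degenerates to a smooth horospherical $G_2$-variety \cite{PP10}, whose tangent bundle is stable \cite{Kanemitsu21}. So Theorem \ref{thm: degeneration}(2) fails for it. Our proof uses the Hermitian symmetric structure only in Lemma \ref{lem: casimir}.
\end{remark}

\section{Comparison with GIT}\label{sec: GIT}

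Fix a nonzero effective divisor $Y$ on $M$ and a rational number $c>0$ such that $-K_M-cY$ is ample. For $s\in[0,c]$ put $L_s:=-K_M-sY$, which is ample as well. A one-parameter subgroup $\rho$ of $G$ defines a test configuration of $(M,cY)$ with total space $M\times\bA^1$, whose boundary over $t\neq 0$ is $c\,\rho(t)Y$. We say that it is \emph{induced by $\rho$}. The following lemma is standard (cf. \cite{PT06, ADL19}).

\begin{lemma}\label{lem: futaki}
The Futaki invariant of the test configuration induced by $\rho$ is a positive multiple of the Hilbert--Mumford weight of $Y$ with respect to $\rho$. Every special test configuration of $(M,cY)$ whose central fiber has underlying variety $M$ is induced by some $\rho$.
\end{lemma}

\begin{proof}
Consider the universal pair on $\pi\colon M\times|Y|\to|Y|$, and let $h$ be the hyperplane class of $|Y|$. Its CM $\bQ$-line bundle has class
$$-\pi_*\big((L_c-ch)^{n+1}\big)=(n+1)\,c\,(L_c^n)\,h$$
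by \cite[Proposition 2.23]{ADL19}. Its $G$-linearization is unique, since $G$ is semisimple. The Futaki invariant is a positive multiple of the weight of the CM line bundle, and the first assertion follows.

Let $\mX\to\bA^1$ be as in the second assertion. The $\bG_m$-action on $\mX_0\cong M$ is given by a one-parameter subgroup $\rho$ of $G$. Let $\bG_m$ act diagonally on $M\times\bA^1$. Since $H^1(M,T_M)=0$, the scheme $I:=\Isom_{\bA^1}(M\times\bA^1,\mX)$ is an $\Aut(M)$-torsor, so it is smooth and affine over $\bA^1$. It carries a $\bG_m$-action with a fixed point over $0$. By smoothness and the linear reductivity of $\bG_m$, this point extends to an equivariant formal section. The corresponding map $\mO(I)\to\bC[[t]]$ sends homogeneous elements to scalar multiples of powers of $t$, so the section is defined over $\bA^1$. Thus $\mX\cong M\times\bA^1$ equivariantly, and the test configuration is induced by a conjugate of $\rho$.
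\end{proof}

\begin{proposition}\label{prop: GIT}
Assume that there is $\gamma\in(0,1)$ with the following property. If $s\in(0,c]$ is rational, $(M,sY)$ is log Fano, and $(X,sD)$ is the central fiber of a special test configuration of $(M,sY)$ with $\delta(X,sD)>\gamma$, then $X\cong M$.

Then $(M,cY)$ is a K-(semi/poly)stable log Fano pair if and only if $Y$ is GIT-(semi/poly)stable.
\end{proposition}

\begin{proof}
K-semistability implies GIT-semistability by Lemma \ref{lem: futaki} and the Hilbert--Mumford criterion.

For the converse, define for real $s\in[0,c]$
$$\phi(s):=\inf_E\frac{A_M(E)-s\ord_E(Y)}{S_{L_s}(E)}.$$
We claim that $\phi$ is continuous. Choose a positive integer $k$ such that $kL_0-Y$ is linearly equivalent to an effective divisor. The pseudoeffective threshold of $E$ with respect to $L_0$ is at most $(n+1)S_{L_0}(E)$ (see \cite{BJ20}), so
$$0\leq\ord_E(Y)\leq k(n+1)S_{L_0}(E)\qquad\text{for all }E.$$
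Next, the function $L\mapsto\vol(L)S_L(E)$ is homogeneous of degree $n+1$, and it does not decrease when an ample class is added to $L$. For $\eta\in(0,1)$ and $s'$ close to $s$, the classes $(1+\eta)L_s-L_{s'}$ and $L_{s'}-(1-\eta)L_s$ are ample. Hence $S_{L_{s'}}(E)/S_{L_s}(E)\to 1$ as $s'\to s$, uniformly in $E$. These two estimates prove the claim.

We have $\phi(0)\geq 1$, since $M$ is K-semistable. Suppose that $Y$ is GIT-semistable and $\phi(c)<1$. By continuity, there is a rational $s\in(0,c]$ with $\gamma<\phi(s)<1$. As $\phi(s)>0$, the pair $(M,sY)$ is log Fano, with stability threshold $\phi(s)$. By Theorem \ref{thm: K facts}(1), it has a special test configuration with negative Futaki invariant whose central fiber satisfies $\delta(X,sD)=\phi(s)>\gamma$. So $X\cong M$. Lemma \ref{lem: futaki}, applied with $s$ in place of $c$, produces a one-parameter subgroup of negative weight, which is a contradiction. Thus $\phi(c)\geq 1$, and $(M,cY)$ is a K-semistable log Fano pair.

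Suppose that $Y$ is GIT-polystable. Then $(M,cY)$ is K-semistable, and by Theorem \ref{thm: K facts}(3) it has a special test configuration with K-polystable central fiber. By the assumption and Lemma \ref{lem: futaki}, this fiber is $(M,cY_0)$ with $Y_0\in\overline{G\cdot Y}$. The divisor $Y_0$ is GIT-semistable by the first paragraph, so $Y_0\in G\cdot Y$. Hence $(M,cY)$ is K-polystable.

Suppose that $(M,cY)$ is K-polystable. Then $Y$ is GIT-semistable, so some one-parameter subgroup of weight zero takes it in the limit to a GIT-polystable divisor $Y_0$. The induced test configuration has zero Futaki invariant, so it is a product, and $(M,Y_0)\cong(M,Y)$. The orbits of $Y$ and $Y_0$ then have the same dimension. As $Y_0\in\overline{G\cdot Y}$, they coincide, and $Y$ is GIT-polystable.

Finally, on either side stability means polystability together with the absence of a nontrivial one-parameter subgroup of $G$ fixing $Y$.
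\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Put $n_i:=\dim M_i$, and write $Y\sim_\bQ\sum\lambda_i\,{\rm pr}_i^*(-K_{M_i})$ with $\lambda_i\geq 0$. The function
$$\epsilon(s):=\frac{sY\cdot L_s^{n-1}}{L_s^n}=\frac1n\sum_i\frac{n_i\,s\lambda_i}{1-s\lambda_i}$$
is increasing on $[0,c]$. By \eqref{eq: range},
$$\gamma:=\frac{n^2+n}{n^2+n+1}\,\big(1+\epsilon(c)\big)<1.$$
Let $(X,sD)$ be a log Fano degeneration of pairs $(M,sY')$ with $Y'\in|Y|$ and $s\leq c$. Intersection numbers with the polarization are constant in the family, so the number $\epsilon$ of Theorem \ref{thm: gap} equals $\epsilon(s)$. Hence either $X\cong M$ or $\delta(X,sD)\leq\gamma$. This proves the assertion on K-semistable degenerations, and Proposition \ref{prop: GIT} gives the rest.
\end{proof}

\section{Optimal bound for quadrics}\label{sec: optimal}

In this section $M$ is a smooth quadric of dimension $n\geq 3$.

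\begin{proposition}\label{prop: quadric gap}
If $X\not\cong M$ is a $\bQ$-Gorenstein klt Fano degeneration of $M$, then $\delta(X)\leq 1-\frac{1}{n^2}$.
\end{proposition}

\begin{proof}
Suppose that $\sigma:=\min\{1,\delta(X)\}>1-\frac1{n^2}$. We use the notation of Section \ref{sec: setup}, and we compute slopes with respect to $-K_X$. Let $\mH$ be the closure in $\mX$ of a hyperplane section of $\mX_F$. Since $X$ is a principal prime divisor, $-K_{\mX/R}\sim n\mH$. So $\mH$ is $\bQ$-Cartier and ample, and the line bundle $H_0:=\mO_\mU(\mH)|_U$ has degree $1$. Put
$$\Gamma:=\bigoplus_{k\geq 0}H^0(\mU,k\mH)\otimes_R\bC\ \subset\ \bigoplus_{k\geq0}H^0(U,H_0^{\otimes k}).$$
This is a graded domain with the Hilbert function of a quadric, and $X=\Proj\Gamma$.

We first show that the rational map defined by $\Gamma_1$ is generically finite. Filter the trivial bundle $\Gamma_1\otimes\mO_U$ by the kernels of its maps to the jet bundles of $H_0$. The $j$-th graded piece is a subsheaf of $\Sym^j\Omega_U\otimes H_0$; let $d_j$ be its rank. Then $\sum d_j=n+2$ and $d_0=1$, and $d_1$ is the dimension of the image of the rational map. By Proposition \ref{prop: slopes}, the $j$-th piece has degree at most $d_j(1-j\sigma)$. The degrees add up to zero, so
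$$\sigma\sum_jj\,d_j\leq n+2.$$
If $d_1\leq n-1$, then $\sum jd_j\geq d_1+2(n+1-d_1)\geq n+3$. This gives $\sigma\leq 1-\frac{1}{n+3}<1-\frac1{n^2}$, contrary to our assumption. Hence $d_1=n$.

The subring of $\Gamma$ generated by $\Gamma_1$ is therefore $\bC[x_0,\dots,x_{n+1}]/(q)$ for an irreducible form $q$ of degree at least two. Comparing Hilbert functions shows that $\deg q=2$ and that this subring is all of $\Gamma$. So $X$ is a quadric. It is singular, because $X\not\cong M$, and we may assume that $q$ does not involve $x_0$. Then $\partial/\partial x_0$ is a nonzero derivation of $\Gamma$ of degree $-1$, and $g\mapsto g\,\partial/\partial x_0$ is an injection $H_0\to\mA_X|_U$. By \eqref{eq: HN} and Proposition \ref{prop: slopes},
$$1\leq\mu_{\max}(\mA_X)\leq n-\frac{n^2}{n+1}\,\sigma.$$
This says that $\sigma\leq 1-\frac{1}{n^2}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: quadric}]
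Let $0<s\leq c<\frac{1}{nd}$, and let $(X,sD)$ be a log Fano degeneration of pairs $(M,sY)$ with $Y$ of degree $d$. Near the central fiber, the anticanonical class and the log anticanonical class of the total space are proportional, with ratio $1-sd/n$. Hence $X$ is a $\bQ$-Gorenstein klt Fano degeneration of $M$. If $X\not\cong M$, then the definition of $\delta$ and Proposition \ref{prop: quadric gap} give
$$\delta(X,sD)\leq\frac{\delta(X)}{1-sd/n}\leq\frac{1-1/n^2}{1-cd/n}<1.$$
Together with Proposition \ref{prop: GIT}, this proves the first assertion.

For the second, write $M=(\sum x_i^2=0)$, and put $E:=M\cap(x_0=0)$ and $Y:=dE$. The real polynomials span a real form of $H^0(M,\mO(d))$, which carries a positive definite quadratic form invariant under ${\rm SO}(n+2,\mathbb{R})$. Its complexification is an ${\rm SO}(n+2,\bC)$-invariant polynomial that does not vanish at $x_0^d$. So $Y$ is GIT-semistable. On the other hand, whenever $(M,cY)$ is log Fano we have
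$$A_{M,cY}(E)-S_{-K_M-cY}(E)=1-cd-\frac{n-cd}{n+1}=\frac{1-ncd}{n+1},$$
and this is negative for $c>\frac{1}{nd}$.
\end{proof}

\begin{remark}
By Theorem \ref{thm: quadric}, the constant in Theorem \ref{thm: main} is optimal among constants depending only on $n$, up to a factor $1+O(1/n)$. We do not determine the exact threshold of each individual space. On $\bP^n$ it is larger than our bound by a factor of order $n$ for the degrees treated in \cite{GZ26}, and its value for a general Grassmannian is left open here.
\end{remark}

\end{document}
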